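\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{qn}[theo]{Question}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf On the gap between stellated and stacked spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\medskip
\centerline{\sc Abstract}
\medskip

{\small Bagchi and Datta proved that $k$-stellated $d$-spheres are $k$-stacked when $d\geq 2k-1$. They asked
whether the bound on $d$ is needed, and conjectured a converse for polytopal spheres of dimension $d\geq 2k$. We
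determine the exact range of their theorem: it holds if and only if $d\geq 2k-1$ or $d=k$. Indeed, for each
$d\geq 4$ there is a $(\lceil d/2\rceil+1)$-stellated $d$-sphere which is not even $(d-1)$-stacked.

We also disprove the conjectured converse for all $k\geq 3$ and $d\geq 2k$, by constructing simplicial polytopes
whose unique $k$-stacked triangulation is not shellable. McMullen's stronger conjecture, that this triangulation
is regular, is shown to fail for all $k\geq 2$ and $d\geq 2k$. The smallest counterexample to it is a
$5$-polytope with nine vertices.}

\medskip
\hrule

\section{Introduction}

All complexes in this paper are finite, and homology balls and spheres are taken over an arbitrary field. A
homology $(d+1)$-ball is {\em $k$-stacked} if it has no interior face of dimension $\leq d-k$. The boundaries of
these balls form the class ${\mathcal S}_k(d)$ of $k$-stacked $d$-spheres. In \cite{bd}, Bagchi and Datta compared
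this class with the class $\Sigma_k(d)$ of {\em $k$-stellated} $d$-spheres, those which can be reached from the
boundary of a simplex by bistellar moves of index $<k$. Their comparison theorem is the inclusion
$$
\Sigma_k(d)\subseteq {\mathcal S}_k(d) \quad\mbox{for } d\geq 2k-1.
$$
We study how far this inclusion extends, and whether convexity reverses it.

The inclusion also holds for $d=k$, since every homology $d$-sphere is $d$-stacked. The remaining range
$k+1\leq d\leq 2k-2$ was left open in \cite[Question 3.2]{bd}. We show that the inclusion fails throughout this
range, and that it fails as badly as it can: $\Sigma_k(d)$ is then not contained in ${\mathcal S}_{d-1}(d)$
(Theorem \ref{T1} and Corollary \ref{C1}).

For $d\geq 2k$, a $k$-stacked $d$-sphere $S$ bounds only one $k$-stacked ball $\overline{S}$, by a theorem of
Murai and Nevo \cite{mn}, and $S$ is $k$-stellated exactly when $\overline{S}$ is shellable. Examples with
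$\overline{S}$ non-shellable appear in \cite[Example 3.1]{bd} and \cite[Example 6.2]{mn}. The latter are built from
Rudin's ball \cite{ru}, and Murai and Nevo observe that their boundaries are not polytopal. The polytopal case is
of particular interest since, for $d\geq 2k+1$, the $k$-stacked polytopal spheres are the cases of equality
$g_{k+1}=0$ in the generalized lower bound theorem \cite{mn}. Bagchi and Datta conjectured that every $k$-stacked
polytopal sphere of dimension $d\geq 2k$ is $k$-stellated \cite[Conjecture 3.3]{bd}. Earlier, McMullen \cite{mc}
had conjectured that the $k$-stacked triangulation of such a polytope is regular, which would imply that it is
shellable. Both conjectures are listed, in this range of dimensions, in \cite[Section 6]{mn}. Both are true for
$k\leq 1$, and the vertex figures of neighbourly $(2k+2)$-polytopes are known to be $k$-stellated \cite{bd2}. As
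far as we know, neither conjecture has been decided for any $k\geq 2$.

We prove that for each $d\geq 6$ there is a $3$-stacked polytopal $d$-sphere which is not
$\lfloor d/2\rfloor$-stellated (Theorem \ref{T3}). So the conjecture of Bagchi and Datta is false for every
$k\geq 3$ and every $d\geq 2k$. McMullen's conjecture is false for every $k\geq 2$ and every $d\geq 2k$ (Theorem
\ref{T2}). We do not settle the case $k=2$ of the conjecture of Bagchi and Datta.

The polytopes come from a lifting construction (Lemma \ref{Llift}). Its input is a triangulation $G$ of an
$e$-polytope which becomes regular after any one of $m$ independent flips. Its output is a simplicial
$(e+m)$-polytope with an $e$-stacked triangulation having $G$ as a link. For $e=2$ we apply it to the classical
non-regular triangulation of two nested polygons (see \cite{drs}). For $e=3$ we start from the twisted prism of
Sch\"{o}nhardt \cite{sc}, and enlarge it until a shelling which enters through one particular boundary triangle
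is forced to run round a cycle. We then glue two copies along that triangle. This last device is taken from
\cite[Example 3.1\,(f)]{bd}.

The final section gives coordinates for the smallest counterexample to McMullen's conjecture, and records what
remains open.

\section{Bistellar moves, heights and shellings}

We use the notation of \cite{bd}. Thus $\overline{\alpha}$ and $\partial\alpha$ are the complexes of all subsets
and of all proper subsets of a finite set $\alpha$, and $\ast$ is the join. If $\overline{\alpha}\ast\partial\beta$
is an induced subcomplex of full dimension, the {\em bistellar move} $\alpha\mapsto\beta$ replaces it by
$\partial\alpha\ast\overline{\beta}$. A {\em shelling move} adds one facet, whose new faces are exactly those
containing some non-empty set $\beta$. In both cases the {\em index} of the move is $\dim(\beta)$. A ball is {\em
$k$-shelled} if it is built from one simplex by shelling moves of index $<k$. The following proposition collects
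the known results which we need.

\begin{prop} \label{P}
\begin{enumerate}
\item[$(a)$] {\rm \cite[Theorem 2.7]{bd}} The $k$-shelled balls are the shellable $k$-stacked homology balls.
\item[$(b)$] {\rm \cite[Corollary 2.4, Theorem 2.9]{bd}} A $k$-shelled ball has a $k$-stellated boundary. For
$d\geq 2k-1$, each $k$-stellated $d$-sphere bounds a $k$-shelled ball.
\item[$(c)$] {\rm \cite[Theorem 2.3]{mn}} For $d\geq 2k$, a homology $d$-sphere bounds at most one $k$-stacked
homology ball.
\item[$(d)$] {\rm (See \cite{bm, cd}.)} Stellar subdivisions of shellable complexes are shellable.
\end{enumerate}
\end{prop}

We also use the elementary fact that a shelling of a complex induces a shelling of the link of each face.

Our first construction removes a face $\beta$ of middle dimension from a sphere, and then creates it again at a
distant place. A ball without interior edges bounded by the resulting sphere would need two copies of $\beta$.

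\begin{theo} \label{T1}
For each $d\geq 4$ there is a $(\lceil d/2\rceil+1)$-stellated $d$-sphere which is not $(d-1)$-stacked.
\end{theo}

\noindent {\bf Proof.} Put $r=\lfloor d/2\rfloor\geq 2$ and $s=d-r+1=\lceil d/2\rceil+1$. Let
$\beta=\{b_0,\dots,b_r\}$. Take further vertices $u_1,\dots,u_{3s}$ and put $\lambda_i=\{u_i,\dots,u_{i+s-1}\}$.
Let $D$ be the complex with facets $\lambda_i\cup\{u_{i+s}\}$, $1\leq i\leq 2s$. Its vertex set is the disjoint
union of $\lambda_1$, $\mu:=\lambda_{s+1}$ and $\alpha:=\lambda_{2s+1}$, and no edge joins $\lambda_1$ to
$\alpha$. Let $L$ be the boundary of the $s$-dimensional cross polytope, with $\lambda_1$ as one facet and with
the opposite facet $\lambda'$ made of new vertices. Set
$$
B_0=(\overline{\beta}\ast L)\cup(\partial\beta\ast D).
$$

To shell $B_0$, first shell $\overline{\beta}\ast L$. Then add the facets
$(\beta\setminus\{b_j\})\cup\lambda_i\cup\{u_{i+s}\}$ in the lexicographic order of $(i,j)$. The new faces of
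such a facet are those containing $\{u_{i+s},b_0,\dots,b_{j-1}\}$. So $B_0$ is a shellable $(d+1)$-ball. Its
boundary is $\partial\beta\ast L'$, where $L'$ is obtained from $L$ by stellar subdivision of the facets
$\lambda_1,\dots,\lambda_{2s}$ in turn. Hence each interior face of $B_0$ contains $\beta$ or some $\lambda_i$.

For each $u\in\mu$ in turn, we perform $r$ stellar subdivisions. Put $w_0=u$ and, for $i=0,\dots,r-1$, subdivide
the edge $w_ib_i$ by a new vertex $w_{i+1}$. This edge exists since, by induction on $i$,
$\{w_i,b_0,\dots,b_{r-1}\}$ is a face at that stage. Call the resulting ball $B_1$. The subcomplexes
$\overline{\beta}\ast L$ and $\overline{\alpha}\ast\partial\beta$ have not been subdivided.

The carrier of $w_i$ in $B_0$ is $\{u,b_0,\dots,b_{i-1}\}$. Since $\{u\}\cup\beta\notin B_0$, the vertex $w_r$ is
not adjacent to $b_r$. For $i<r$, the vertex $w_i$ is no longer adjacent to $b_i$. Thus the graph of $B_1$ has the
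following property.
\begin{itemize}
\item[$(\ast)$] Each common neighbour of $b_0,\dots,b_r$ lies in $V(L)\cup\alpha$, and no edge joins $V(L)$ to
$\alpha$.
\end{itemize}

An interior face $\sigma$ of $B_1$ has an interior carrier in $B_0$. If the carrier contains $\beta$, then it lies
in $\overline{\beta}\ast L$ and equals $\sigma$. If it contains some $\lambda_i$, then $\#(\sigma)\geq s$, because
the carrier of a vertex contains at most one vertex of $D$. In both cases $\dim(\sigma)\geq r=d-s+1$. So $B_1$ is
$s$-stacked. By Proposition \ref{P}\,$(d)$, $(a)$ and $(b)$, $\partial B_1$ is $s$-stellated.

Now $\overline{\alpha}\ast\partial\beta\subseteq\partial B_1$ and $\beta\notin\partial B_1$. So $\partial B_1$
admits the move $\alpha\mapsto\beta$, of index $r<s$. Let $S$ be the resulting $s$-stellated sphere. As $r\geq 2$,
every edge of $S$ is an edge of $B_1$.

Suppose that $S=\partial B$ for a $(d-1)$-stacked homology ball $B$. Then $B$ has the same edges as $S$. The facet
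$(\beta\setminus\{b_0\})\cup\lambda'$ of $S$ lies in a facet of $B$, whose remaining vertex is a common neighbour
of the vertices of $\lambda'$. All such common neighbours lie in $\beta$, so this vertex is $b_0$. Hence
$\lk_B(\beta)$ contains $\lambda'$. It also contains $\lk_S(\beta)=\partial\alpha$. By $(\ast)$ it is
disconnected. This is impossible, as it is a homology ball of dimension $s-1\geq 2$. \hfill $\Box$

\begin{cor} \label{C1}
Let $0\leq k\leq d$. Then $\Sigma_k(d)\subseteq{\mathcal S}_k(d)$ if and only if $d\geq 2k-1$ or $d=k$. In all
other cases $\Sigma_k(d)\not\subseteq{\mathcal S}_{d-1}(d)$.
\end{cor}

\noindent {\bf Proof.} The ``if\," part is \cite[Theorems 2.6 and 2.9]{bd}. If $k+1\leq d\leq 2k-2$, then
$d\geq 4$ and $\lceil d/2\rceil+1\leq k\leq d-1$, so Theorem \ref{T1} applies. \hfill $\Box$

\bigskip

We turn to polytopal spheres. A {\em triangulation} of a simplicial $e$-polytope $Q\subseteq\R^e$ will mean a
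geometric triangulation $G$ with $\partial G=\partial Q$; interior vertices are allowed. A {\em height} is a real
function on the vertices, extended affinely over each simplex. A subdivision of $Q$ is {\em regular} if its cells
are the domains of linearity of a convex function. Convexity of a piecewise affine function on $Q$ may be checked
across the interior faces of codimension one. We refer to \cite{drs} for these notions.

By a {\em flip} of $G$ we mean a bistellar move $\alpha\mapsto\beta$ on $G$, with $\#(\alpha),\#(\beta)\geq 2$,
such that $\conv(\alpha)$ and $\conv(\beta)$ have a common relative interior point. Write this point in barycentric
coordinates as $\sum_{u\in\alpha}c_uu=\sum_{u\in\beta}c_uu$. For a height $h$, put
$$
\delta(h)=\sum_{u\in\beta}c_uh(u)-\sum_{u\in\alpha}c_uh(u).
$$
The polytope $K=\conv(\alpha\cup\beta)$ has the two triangulations $\overline{\alpha}\ast\partial\beta$ and
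$\partial\alpha\ast\overline{\beta}$. The height $h$ is strictly convex on the first if $\delta(h)>0$, strictly
convex on the second if $\delta(h)<0$, and affine on $K$ if $\delta(h)=0$.

\begin{defn} \label{Dflex}
Let $\alpha_j\mapsto\beta_j$, $1\leq j\leq m$, be flips of $G$ whose polytopes $K_j$ have disjoint interiors. Let
$\delta_j$ be the corresponding functionals. For $J\subseteq\{1,\dots,m\}$, let $G_J$ be the triangulation
obtained by performing the flips indexed by $J$. A {\em wall} is an interior $(e-1)$-face of $G$ which is not
interior to any $K_j$. A height is {\em admissible} if, for every $J$, its extension over $G_J$ is strictly convex
across every wall. We call $G$ {\em $m$-flexible} if it has $m$ such flips, and admissible heights $h_1,\dots,h_m$
with
$$
\delta_j(h_j)<0 \quad\mbox{and}\quad \delta_j(h_i)>0 \mbox{ for } i\neq j.
$$
\end{defn}

Positive combinations of admissible heights are admissible. The height $h_j$ shows that $G_{\{j\}}$ is regular,
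but $G$ itself need not be.

\begin{lemma} \label{Llift}
Let $G$ be an $m$-flexible triangulation of a simplicial $e$-polytope $Q$, where $m\geq 2$. Take a set
$Y=\{y_1,\dots,y_m\}$ of new vertices. Put $Y_j=Y\setminus\{y_j\}$, $\tau_j=Y_j\cup\alpha_j\cup\beta_j$ and
$$
T=(\overline{Y}\ast G)\cup\overline{\tau}_1\cup\dots\cup\overline{\tau}_m.
$$
Then $T$ is an $e$-stacked triangulation of a simplicial $(e+m)$-polytope $P$, and $\lk_T(Y)=G$. If $T$ is regular,
then so is $G$.
\end{lemma}

\noindent {\bf Proof.} Since $\conv(\beta_j)$ meets the interior of $K_j$, the set $\beta_j$ is not contained in
$\tau_i$ for $i\neq j$. Also $\beta_j\notin G$. So $T$ is obtained from the ball $\overline{Y}\ast G$ by $m$
shelling moves, the $j$-th of which attaches $\tau_j$ along the subcomplex
$\overline{Y_j\cup\alpha_j}\ast\partial\beta_j$ of the boundary. Hence $T$ is an $(e+m)$-ball, and $\lk_T(Y)=G$.
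An interior face of $T$ contains either $Y$ together with an interior face of $G$, or one of the sets
$Y_j\cup\alpha_j$. It therefore has at least $m+1$ vertices, so $T$ is $e$-stacked. The facets of $\partial T$ are
\begin{enumerate}
\item[(i)] $Y\cup\gamma$, where $\gamma$ is a facet of $Q$;
\item[(ii)] $Y_j\cup\sigma$, where $\sigma$ is a facet of $G_{\{j\}}$;
\item[(iii)] $\tau_j\setminus\{y_i\}$, where $i\neq j$.
\end{enumerate}

Represent each vertex $u$ of $G$ by the vector $(u,1,h_1(u),\dots,h_m(u))\in\R^{e+1}\times\R^m$. Represent $y_i$ by
the $i$-th unit vector of $\R^m$. A linear functional on this space is a pair $(\ell,t)$, with $\ell$ an affine
function on $\R^e$ and $t\in\R^m$. Its values are
$$
\sum_i t_ih_i(u)-\ell(u) \ \mbox{ at } u, \qquad t_i \ \mbox{ at } y_i.
$$
All these values are positive if $t=(1,\dots,1)$ and $\ell$ is a large negative constant. So the vectors span the
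cone over an $(e+m)$-polytope $P$.

For each set in the list, we find a functional which vanishes on it and is positive at all other vertices. For
(i), take $t=0$, with $\ell\leq 0$ on $Q$ defining the facet $\gamma$. For (ii), let $t$ be the $j$-th unit vector
and let $\ell$ agree with $h_j$ on $\sigma$. For (iii), choose $t_i,t_j>0$ such that $h=t_ih_i+t_jh_j$ has
$\delta_j(h)=0$, and let the other entries of $t$ be zero. The height $h$ is admissible, so it is convex on $G_J$
for $J=\{l:\delta_l(h)<0\}$. It is affine on $K_j$, and each facet of $K_j$ is a wall or lies in $\partial Q$. So
$K_j$ is a domain of linearity of $h$, and we let $\ell$ agree with $h$ on $K_j$.

Each listed set consists of $e+m$ linearly independent vectors. This is clear for (i) and (ii). For (iii) it holds
because $\alpha_j\cup\beta_j$ has only one affine dependence and $\delta_j(h_j)\neq 0$. Thus every facet of the
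sphere $\partial T$ is a facet of $P$. Each ridge of such a facet lies in a second one, and the dual graph of
$\partial P$ is connected. Hence $\partial P=\partial T$.

Next, adjacent facets of $T$ lie strictly on opposite sides of their common ridge. Within $\overline{Y}\ast G$
this is inherited from $G$. The other adjacent pairs are $\tau_j$ and $Y\cup\sigma$, where
$\sigma=(\alpha_j\cup\beta_j)\setminus\{b\}$ and $b\in\beta_j$. Let $t$ be the $j$-th unit vector and let $\ell$
agree with $h_j$ on $\sigma$. Then $(\ell,t)$ vanishes on the common ridge and is positive at $y_j$. It is
negative at $b$, since $\delta_j(h_j)<0$. So the natural map $|T|\to P$ orients all facets coherently and is a
homeomorphism on the boundary. Therefore $T$ triangulates $P$.

Finally, suppose that $T$ is regular, and extend its convex function homogeneously to the cone over $P$. After
subtracting a linear functional, we may assume that it vanishes on $Y$. The functionals which agree with it on
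the facets $Y\cup\sigma$ then have $t=0$, and they show that $G$ is regular. \hfill $\Box$

\begin{theo} \label{T2}
For $k\geq 2$ and $d\geq 2k$, there is a simplicial $(d+1)$-polytope which has a unique $k$-stacked triangulation,
and for which this triangulation is not regular.
\end{theo}

\noindent {\bf Proof.} Put $m=d-1\geq 3$ and $\rho=\exp(2\pi\sqrt{-1}/m)$. Read indices modulo $m$. In the plane
$\mathbb{C}$ take $z=0$, $n_j=\rho^j$ and $o_j=2\rho^j$. Let $G$ have the triangles $zn_jn_{j+1}$, $o_jn_jn_{j+1}$
and $o_jo_{j+1}n_{j+1}$. It has the flips $o_jn_{j+1}\mapsto n_jo_{j+1}$, for which
\begin{equation} \label{E1}
3\delta_j(h)=2h(n_j)+h(o_{j+1})-2h(n_{j+1})-h(o_j).
\end{equation}
Since $\sum_j\delta_j=0$, no height makes all the $\delta_j$ positive. So $G$ is not regular.

The height $h_0$ with values $1/2$, $1$, $2$ at $z$, $n_j$, $o_j$ is admissible, and $\delta_j(h_0)=0$. Define
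$\chi_i(n_{i+l})=l$ for $1\leq l\leq m$, and $\chi_i=0$ at all other vertices. For small $\varepsilon>0$ the
heights $h_i=h_0-\varepsilon\chi_i$ are admissible, and
\begin{equation} \label{E2}
3\delta_j(h_j)=2\varepsilon(1-m), \qquad 3\delta_j(h_i)=2\varepsilon \mbox{ for } i\neq j.
\end{equation}
So $G$ is $m$-flexible. Lemma \ref{Llift} gives a non-regular $2$-stacked triangulation of a simplicial
$(d+1)$-polytope. It is $k$-stacked, and it is the only such triangulation by Proposition \ref{P}\,$(c)$.
\hfill $\Box$

\bigskip

Triangulated discs are shellable, so to obstruct shellings we take $e=3$. The obstruction is the following.

\begin{defn} \label{Dtrap}
Let $G$ be a triangulated $3$-ball. An {\em arrow} is a triangle of $G$ with a chosen direction of crossing. A {\em
passage} is a sequence of arrows $f_0,\dots,f_l$ such that, for $1\leq i\leq l$,
\begin{itemize}
\item $f_{i-1}\cup f_i$ is a tetrahedron of $G$, with $f_{i-1}$ pointing into it and $f_i$ pointing out of it;
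\item the edge $f_{i-1}\cap f_i$ lies in $\partial G$.
\end{itemize}
These edges are the {\em hinges} of the passage. A {\em trap} is a set of passages, each starting at a boundary
triangle, whose interior arrows together contain a directed cycle of the dual graph. The starting triangles are
the {\em entrances} of the trap. A trap is {\em centred} at a vertex $x$ if all its entrances contain $x$, none of
its hinges contains $x$, and some boundary triangle containing $x$ is not an entrance.
\end{defn}

The tetrahedra containing a boundary edge form a path in the dual graph. Turning round the edge therefore gives a
passage with that edge as its only hinge.

\begin{lemma} \label{Ldouble}
Let $G$ have a trap with only one entrance $g$. Then the ball obtained by gluing two copies of $G$ along $g$ is
not shellable.
\end{lemma}

\noindent {\bf Proof.} Suppose it has a shelling. Call an interior arrow {\em ascending} if it points from an
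earlier tetrahedron to a later one. The ascending arrow on $g$ points into one of the two copies; consider the
trap in that copy. Its hinges are still boundary edges.

Let $f_{i-1},f_i$ be consecutive interior arrows of a passage. The three tetrahedra which they join correspond to
three consecutive edges in the link of the hinge. This link is a path, and in a shelling of a path no edge comes
after both of its neighbours. So if $f_{i-1}$ is ascending, then $f_i$ is ascending. Hence all interior arrows of
the trap are ascending. This is absurd, since they contain a directed cycle. \hfill $\Box$

\bigskip

It remains to find flexible triangulations which have a trap with one entrance. Let $G$ triangulate a simplicial
$3$-polytope $Q$. Let $Q'\supseteq Q$ be a simplicial $3$-polytope with a regular subdivision in which $Q$ is a
cell, the other cells are tetrahedra, and $\partial Q'$ is not subdivided. Adding these tetrahedra to $G$ gives a
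triangulation of $Q'$, which we call an {\em extension} of $G$. The simplest extension is obtained by {\em placing}
a point $p\notin Q$ which lies on no facet plane of $Q$. It adds the cones from $p$ over the facets visible from
$p$.

\begin{lemma} \label{Lext}
An extension of an $m$-flexible triangulation is $m$-flexible.
\end{lemma}

\noindent {\bf Proof.} Keep the same flips. Let $\omega$ be a convex function defining the subdivision of $Q'$,
normalized to vanish on $Q$. Extend $h_i$ by zero to the new vertices, and replace it by $h_i+N\omega$. Nothing
changes inside $Q$. For large $N$, the new heights are strictly convex across all the new walls. \hfill $\Box$

\begin{lemma} \label{Lring}
For each $m\geq 3$, some simplicial $3$-polytope has an $m$-flexible triangulation with a centred trap.
\end{lemma}

\noindent {\bf Proof.} Let $\rho$ and $\chi_i$ be as in the proof of Theorem \ref{T2}. In $\mathbb{C}\times\R$, let
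$Q$ be the convex hull of
$$
o_j=(2\rho^j,0),\quad n_j=(\exp(\theta\sqrt{-1})\rho^j,1),\quad z=(0,3/2),\quad v=(0,-1).
$$
For $\theta=0$, the facets of $Q$ are the triangles $zn_jn_{j+1}$ and $vo_jo_{j+1}$, and the trapezoids
$U_j=o_jo_{j+1}n_jn_{j+1}$. For small $\theta>0$, each $U_j$ becomes a tetrahedron, and contributes the two
facets $f_j=n_jn_{j+1}o_{j+1}$ and $f'_j=n_jo_jo_{j+1}$.

Consider the affine dependence of the five points $U_j\cup\{v\}$ for small $\theta>0$. By continuity, $o_j$ and
$n_{j+1}$ have coefficients of one sign, while $n_j$ and $o_{j+1}$ have the other sign. As $n_jo_{j+1}$ is an edge
of $Q$, it cannot meet the convex hull of the other three points. So the Radon partition is
$$
\alpha_j=\{o_j,n_{j+1}\},\qquad \beta_j=\{n_j,o_{j+1},v\}.
$$
Triangulate $Q$ by coning from $v$. The cones over $f_j$ and $f'_j$ form $\partial\alpha_j\ast\overline{\beta}_j$.
Replace them by $\overline{\alpha}_j\ast\partial\beta_j$ for every $j$. The result is a triangulation $G$ with
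flips $\alpha_j\mapsto\beta_j$, and it contains the tetrahedra $U_j$.

Let $h_0$ be $-1$ at $v$ and $0$ elsewhere, and put $h_i=h_0-\varepsilon\chi_i$. The walls are $vo_jn_j$,
$vn_jn_{j+1}$ and $vzn_j$. In each $G_J$ the two tetrahedra on a wall contain $v$, so they stay non-degenerate at
$\theta=0$. There they lie in the cones from $v$ over two different facets of $Q$, so $h_0$ is strictly convex
across the wall. Fix $\varepsilon>0$ so small that the same is true of every $h_i$. As $\theta\to 0$, the
functional $\delta_j$ tends to the one in (\ref{E1}), so (\ref{E2}) holds in the limit. Hence $G$ is $m$-flexible
for small $\theta>0$.

Put $\kappa=\cos(\pi/m-\theta)/\cos(\pi/m)$, which is slightly larger than $1$. The planes of $f_j$ and $f'_j$ meet
the axis at the heights $2\kappa/(2\kappa-1)<2$ and $2/(2-\kappa)>2$ respectively. So the facets visible from
$x=(0,2)$ are the $f_j$ and the $zn_jn_{j+1}$. Place $x$. The extension is $m$-flexible by Lemma \ref{Lext}. In
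it, $o_jn_j$ is a boundary edge whose link is the path
$$
x,\ n_{j-1},\ o_{j-1},\ v,\ n_{j+1},\ o_{j+1}.
$$
Turning round this edge gives a passage which starts at $xo_jn_j$, goes through $U_{j-1}$, and later arrives in
$U_j$. These $m$ passages form a trap. It is centred at $x$, since the boundary triangles $xn_jo_{j+1}$ are not
entrances. \hfill $\Box$

\bigskip

The next lemma is the main step. It merges two entrances into one.

\begin{lemma} \label{Lmerge}
Let $G$ be a triangulation of a simplicial $3$-polytope $Q$, having a centred trap with $q\geq 2$ entrances. Then
a finite sequence of extensions leads from $G$ to a triangulation having a centred trap with $q-1$ entrances.
\end{lemma}

\noindent {\bf Proof.} Take the centre $x$ as the origin. All new points will be close to $x$, relative to the size
of $Q$. So the edges and facets of $Q$ which do not contain $x$ remain faces of the larger polytope. In
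particular, the old passages remain passages.

Suppose that $xuu'$ is an entrance, and that $puu'$ is a facet of the larger polytope, where $p$ is a new vertex.
Turning round $uu'$ gives a passage from $puu'$ which crosses $xuu'$ into $Q$. We may put it in front of each
passage starting at $xuu'$. We then say that the entrance has been {\em moved} to $p$.

\smallskip

\noindent {\em Step 1.} In the cyclic order of the facets round $x$, there are two distinct entrances separated by
a run of $l\geq 1$ facets which are not entrances. We first reduce to the case $l=1$.

Let $l\geq 2$, and let the entrance $xa'a$ be followed by the facets $xau$ and $xuu'$ of the run. Let $w$ be an
interior point of $Q$. Take for $p$ a small positive multiple of $\varepsilon w-u$, where $\varepsilon>0$ is
small. Then $p$ sees all the facets containing $x$, except $xau$ and $xuu'$. Place $p$. The link of $p$ in the new
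boundary is the link of $x$ in $\partial Q$, with $u$ replaced by $x$. Put the arrow $pxa$ in front of each
passage starting at $xa'a$; the new hinge $xa$ is a boundary edge. Move the other entrances to $p$. The new trap
is centred at $p$ and has $q$ entrances, and the run following $pxa$ has length $l-1$. Repeat until $l=1$.

\smallskip

\noindent {\em Step 2.} We now have consecutive facets $xa'a$, $xab$, $xbb'$, of which the first and the last are
entrances and the middle one is not. (Possibly $a'=b'$.) Let $\xi$, $\zeta$, $\eta$ be linear functionals which are
$\leq 0$ on $Q$ and define these three facets, in this order. We use $(\xi,\eta,\zeta)$ as coordinates.

Any other facet containing $x$ is defined by a functional $A\xi+B\eta+C\zeta$ which is $\leq 0$ on $Q$. It is
negative at $a$, where $\xi=\zeta=0$, so $B>0$. Replacing $\eta$ by a small positive multiple, we may assume that
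\begin{equation} \label{E3}
|A|,\,|C|<B/100 \quad\mbox{for each of these facets.}
\end{equation}
We shall replace $Q$ by a large dilate $RQ$ and add the five points
\begin{gather*}
p_1=(25,50,-1),\quad p_2=(29,51,-2),\quad p_3=(33,56,-4),\\
p_4=(40,55,-5),\quad p_5=(25,57,-2).
\end{gather*}

A vertex $Ru\neq x$ has homogeneous coordinates $(u,1/R)$. We compute in the limit $R=\infty$, where the value of
an affine function at such a vertex is the value of its linear part at $u$. Each function in the tables below has
non-negative coefficients of $\xi,\eta,\zeta$ and a non-positive constant term. So it is $\leq 0$ at every vertex of
$Q$. The last column lists the vertices of $Q$ at which it vanishes.
$$
\begin{array}{l|rrrr|l}
 & p_1 & p_2 & p_3 & p_4 & \\ \hline
\varphi_1=\xi & 25 & 29 & 33 & 40 & x,a,a'\\
\varphi_2=\xi+8\zeta & 17 & 13 & 1 & 0 & x,a\\
\varphi_3=\xi+7\zeta-5 & 13 & 10 & 0 & 0 & a\\
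\varphi_4=7\xi+10\eta+39\zeta-635 & 1 & 0 & 0 & 0 & \mbox{none}\\ \hline
\psi_1=\eta & 50 & 51 & 56 & 55 & x,b,b'\\
\psi_2=\eta-50 & 0 & 1 & 6 & 5 & b,b'\\
\psi_3=\eta+\zeta-49 & 0 & 0 & 3 & 1 & b\\
\psi_4=3\xi+4\eta+16\zeta-259 & 0 & 0 & 0 & 1 & \mbox{none}
\end{array}
$$
These functions satisfy the identity
\begin{equation} \label{E4}
45\varphi_1+\varphi_2+\varphi_3+145\varphi_4=26\psi_1+2\psi_2+6\psi_3+354\psi_4 .
\end{equation}
Give the vertices of $Q$ the height $0$. Give $p_1,\dots,p_4$ the heights $1300$, $1328$, $1486$, $1800$, which are
the values of either side of (\ref{E4}). Then $Q$ is a cell of the resulting regular subdivision.

Consider the sum of the first $i$ terms on either side of (\ref{E4}). At a vertex of $Q$ it is at most the height,
with equality exactly when these $i$ terms vanish. At $p_1,\dots,p_4$ it is at most the height, with equality
exactly when the other $4-i$ terms vanish. The table thus gives seven further cells:
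\begin{equation} \label{E5}
xaa'p_4,\ \ xap_3p_4,\ \ ap_2p_3p_4,\ \ p_1p_2p_3p_4,\ \ bp_1p_2p_3,\ \ bb'p_1p_2,\ \ xbb'p_1 .
\end{equation}

The next table gives the faces of the convex hulls which we need.
$$
\begin{array}{l|rrrrr|l}
 & p_1 & p_2 & p_3 & p_4 & p_5 & \\ \hline
\xi+\eta+5\zeta-70 & 0 & 0 & -1 & 0 & 2 & \mbox{none}\\ \hline
\xi+4\zeta-21 & 0 & 0 & -4 & -1 & -4 & a\\
3\xi+11\zeta-65 & -1 & 0 & -10 & 0 & -12 & a\\
\xi+7\eta-425 & -50 & -39 & 0 & 0 & -1 & a' \mbox{ if } a'=b', \mbox{ else none}\\
\eta+50\zeta & 0 & -49 & -144 & -195 & -43 & x,b\\
\zeta & -1 & -2 & -4 & -5 & -2 & x,a,b
\end{array}
$$
By the first row, $p_1p_2p_4$ is a facet of $Q'=\conv(Q,p_1,\dots,p_4)$, and it is visible from $p_5$. By the other
rows,
\begin{equation} \label{E6}
p_1p_2,\quad p_2p_4,\quad ap_4,\quad p_3p_4,\quad bp_1,\quad xa
\end{equation}
are edges of $Q''=\conv(Q',p_5)$. Finally, let $xuu'$ be any entrance other than $xa'a$ and $xbb'$, with functional
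$F=A\xi+B\eta+C\zeta$. By (\ref{E3}), $F(p_5)$ is positive and exceeds $F(p_1),\dots,F(p_4)$. So the function
$F-F(p_5)$ shows that $p_5uu'$ is a facet of $Q''$.

Each of these conclusions rests on a linear functional which satisfies equalities on a linearly independent set
of homogeneous vectors, and strict inequalities on all the others. Such a functional continues to exist after a
small perturbation of the vectors and heights. So the conclusions hold for large finite $R$, and they still hold
after the $p_i$ and their heights are perturbed generically. The old vertices in a cell other than $Q$, or in a
facet of $Q'$ or $Q''$, span a proper face of $Q$, and so are affinely independent. By genericity, all these cells
and facets are therefore simplices. We obtain an extension of $G$ to $Q'$. Placing $p_5$ extends it to $Q''$.

\smallskip

\noindent {\em Step 3.} The last extension contains the tetrahedron $p_5p_1p_2p_4$. Its triangles $p_5p_1p_2$ and
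$p_5p_2p_4$ are facets of $Q''$, since $p_1p_2$ and $p_2p_4$ remain on the boundary when $p_5$ is placed. Through
this tetrahedron and those in (\ref{E5}) run the two sequences of arrows
\begin{gather*}
p_5p_1p_2,\ \ p_1p_2p_4,\ \ p_2p_3p_4,\ \ ap_3p_4,\ \ xap_4,\ \ xaa',\\
p_5p_1p_2,\ \ p_1p_2p_4,\ \ p_1p_2p_3,\ \ bp_1p_2,\ \ bb'p_1,\ \ xbb'.
\end{gather*}
Consecutive arrows meet in $bb'$ or in one of the edges (\ref{E6}). So both sequences are passages, and they end by
pointing into $Q$. Put them in front of the old passages starting at $xaa'$ and $xbb'$, and move the other $q-2$
entrances to $p_5$. The new trap has $q-1$ entrances. They all contain $p_5$, no hinge contains $p_5$, and
$p_5p_2p_4$ is not an entrance. So the trap is centred at $p_5$. \hfill $\Box$

\begin{theo} \label{T3}
For each $d\geq 6$ there is a simplicial $(d+1)$-polytope with a non-shellable $3$-stacked triangulation. Its
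boundary is a polytopal $d$-sphere which is $k$-stacked but not $k$-stellated, for every $k$ with
$3\leq k\leq d/2$.
\end{theo}

\noindent {\bf Proof.} Put $m=d-2$. By Lemmas \ref{Lring}, \ref{Lmerge} and \ref{Lext}, some simplicial
$3$-polytope has an $m$-flexible triangulation $G$ having a trap with a single entrance $g$. Lemma \ref{Llift}
gives a simplicial $(d+1)$-polytope $P$ with a $3$-stacked triangulation $T$, such that $\lk_T(Y)=G$ and $Y\cup g$
is a facet of $P$.

Form the connected sum of $P$ with itself along this facet. That is, apply a projective transformation which makes
all the dihedral angles of $P$ at $Y\cup g$ acute, and take the union of $P$ with its mirror image in this facet.
The union is a simplicial polytope. It is triangulated by the ball $\widetilde{T}$ consisting of two copies of $T$
glued along $Y\cup g$. The only boundary face which becomes interior is $Y\cup g$, of codimension one. So
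$\widetilde{T}$ is $3$-stacked. The link of $Y$ in $\widetilde{T}$ consists of two copies of $G$ glued along $g$.
By Lemma \ref{Ldouble} this link is not shellable. Hence $\widetilde{T}$ is not shellable.

Let $3\leq k\leq d/2$. Then $\widetilde{T}$, and hence $S=\partial\widetilde{T}$, is $k$-stacked. If $S$ were
$k$-stellated, it would bound a shellable $k$-stacked ball, by Proposition \ref{P}\,$(a)$ and $(b)$. By Proposition
\ref{P}\,$(c)$ this ball would be $\widetilde{T}$, a contradiction. \hfill $\Box$

\section{Examples and questions}

\begin{eg}[The smallest counterexample to McMullen's conjecture] \label{X1}
For $m=3$, the vertex $z$ in the proof of Theorem \ref{T2} can be omitted, and the coordinates can be chosen
integral. Let $o_1,o_2,o_3,y_1,y_2,y_3$ be the unit vectors of $\R^6$, in this order, and let
\begin{gather*}
n_1=(2,1,1,-6,-5,-4),\qquad n_2=(1,2,1,-4,-6,-5),\\
n_3=(1,1,2,-5,-4,-6).
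\end{gather*}
The first three entries are homogeneous coordinates for two nested triangles. The last three are the heights
$h_1,h_2,h_3$. A height with value $0$ at each $o_j$ and $-t_j$ at $n_j$ is admissible if $t_j>0$, $2t_j>t_i$ and
$4t_j>t_1+t_2+t_3$ for all $i,j$. This is the case when $\{t_1,t_2,t_3\}=\{4,5,6\}$. Also, $\delta_j$ is a positive
multiple of $t_{j+1}-t_j$. So Lemma \ref{Llift} applies. The nine vectors span the cone over a simplicial
$5$-polytope, whose $2$-stacked triangulation has the ten facets
$$
Y\cup n_1n_2n_3,\quad Y\cup o_jn_jn_{j+1},\quad Y\cup o_jo_{j+1}n_{j+1},\quad Y_j\cup o_jo_{j+1}n_jn_{j+1}
\qquad (j\in\mathbb{Z}_3).
$$
It is not regular, since a convex height on the link of $Y$, normalized to vanish at the $o_j$, would have
$t_1<t_2<t_3<t_1$. Both the dimension and the number of vertices are least possible. For polytopes of dimension
$\leq 4$ the conjecture concerns only $k\leq 1$, and all triangulations of a $(d+1)$-polytope using at most $d+4$
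vertices are regular \cite{le}.
\end{eg}

\begin{eg}[The generalized Walkup classes] \label{X2}
As in \cite{bd}, let ${\mathcal W}_k(d)$ and ${\mathcal K}_k(d)$ be the classes of connected $d$-complexes with
$k$-stellated and with $k$-stacked vertex links. Let $k\geq 3$ and $d\geq 2k+1$, and let
$S=\partial\widetilde{T}$ be the sphere of Theorem \ref{T3}. Each vertex link of $\widetilde{T}$ is a $3$-stacked
ball, so $S\in{\mathcal K}_k(d)$. The link of $y_1$ in $\widetilde{T}$ is not shellable, since it has
$\lk_{\widetilde{T}}(Y)$ as a link. By Proposition \ref{P}, $\lk_S(y_1)$ is not $k$-stellated. Thus the inclusion
${\mathcal W}_k(d)\subseteq{\mathcal K}_k(d)$ is strict in this range even among polytopal spheres.
\end{eg}

Regular triangulations are shellable. So, for the spheres of Theorem \ref{T3}, no realization as a polytope has a
regular $3$-stacked triangulation. Theorem \ref{T2} reaches $k=2$, but it concerns one particular realization. Our
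non-shellable balls are not $2$-stacked, because the interior faces $Y_j\cup\alpha_j$ have codimension three. This
leaves one case of the conjecture of Bagchi and Datta undecided.

\begin{qn}
Is every $2$-stacked polytopal sphere of dimension $d\geq 4$ $2$-stellated\,?
\end{qn}

\end{document}
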